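\documentclass{iopart}
\usepackage{iopams}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\KL}{{\rm KL}}
\newcommand{\vol}{{\rm vol}\,}
\newcommand{\sgn}{{\rm sgn}}

\begin{document}

\title{On-line learning near equilibrium: the least information loss at a given memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaussian projection of a Gibbs distribution gives an on-line algorithm that loses, at each step, the least Kullback-Leibler information among Gaussians. We drop the restriction to Gaussians and minimize the total loss over all on-line algorithms with a given memory. For the noiseless Boolean perceptron with $N$ weights and $\alpha N$ examples, $\alpha$ large, we prove that a loss of $\epsilon$ per weight requires $(\kappa_*+o(1))N^2\ln^{3/2}(1/\epsilon)$ nats of memory as $\epsilon\to0$, with $\kappa_*\approx1.04$. This holds even if the examples are compressed off-line, and a single pass attains it. The loss of every Gaussian approximation is bounded away from zero. We also give an on-line algorithm with $O(N^2)$ memory, independent of $\alpha$, whose generalization error is arbitrarily close to the off-line Bayes value $0.442/\alpha$.
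\end{abstract}

In the Statistical Mechanics of learning, a set of examples defines an energy, and the corresponding Gibbs distribution holds what the examples say about the rule that produced them. Off-line learning (OfL) works with this equilibrium distribution and needs all the examples to remain available. On-line learning (OnL) sees each example once and carries forward only a summary. How far from equilibrium this leaves it depends on how large the summary may be.

The standard test case is the Boolean perceptron with $N$ weights and $\alpha N$ examples. Its Bayes generalization error decays as $0.442/\alpha$ \cite{oh}, a result that is now rigorous \cite{barbier}. The variationally optimized OnL rule of Kinouchi and Caticha \cite{kc} gives $0.88/\alpha$, twice as much.

Opper \cite{opper} and Solla and Winther \cite{sw} related the two kinds of learning by projecting the posterior on a parametric family after every example. Caticha and de Oliveira \cite{co} extended the Gaussian projection to the Gibbs distribution of a general potential, and obtained the OnL algorithm that is closest to OfL in the sense of Kullback-Leibler information loss. They applied it to the noiseless perceptron. They also pointed to the factor of two, which persists with multiplicative noise, as something still to be understood.

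Their minimization is made one step at a time and within the Gaussian family, which has about $N^2/2$ parameters. The aim of this paper is to remove both restrictions for the noiseless perceptron. We fix only the size of the memory, and determine the least total information loss of any OnL algorithm, including the constant in its exponent. We first prove a lower bound. We then construct an algorithm with $O(N^2)$ memory that removes the factor of two, and use it as a component of a second algorithm that meets the lower bound. Finally we show that no Gaussian scheme can bring the loss to zero.

Let the teacher $w$ be drawn from the prior $p_0={\cal N}(0,I/N)$. The training set $D$ consists of $T=\lfloor\alpha N\rfloor$ independent inputs $S_\mu\sim{\cal N}(0,I)$ with labels $\sigma_\mu=\sgn(w\cdot S_\mu)$. The OfL equilibrium distribution is
\begin{equation}
P_D(x)=\frac{p_0(x)}{Z_D}\prod_{\mu=1}^T\Theta(\sigma_\mu\,x\cdot S_\mu).
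\end{equation}
It is also the zero temperature Gibbs distribution of the Rosenblatt potential considered in \cite{co}. An OnL algorithm knows $N$ and $\alpha$, reads the examples once in order, and may use random numbers. It has memory $\kappa$ if the state that it keeps between examples takes at most $e^{\kappa N^2}$ values. From its final state $M$ it reports a distribution $Q_M$, and its loss is
\begin{equation}
\frac1N\,\E\,\KL(P_D\|Q_M)\ \ge\ \frac1N\,I(w;D|M).
\label{loss}
\end{equation}
Here $I$ is mutual information, and equality holds when $Q_M$ is the law of $w$ given $M$.

Let $\kappa_{\rm on}(\epsilon,\alpha)$ be the infimum of the memories with which a loss of at most $\epsilon$ is attainable for all large $N$. Define $\kappa_{\rm off}(\epsilon,\alpha)$ in the same way, but let $M$ be any randomized function of the whole training set, and ask only for infinitely many $N$. With $\varphi$ and $\Phi$ the standard normal density and distribution function, put
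\begin{equation}
L=\ln\frac1\epsilon,\qquad
c_B=\frac{\sqrt{\pi/2}}{\int\varphi(u)^2\Phi(u)^{-1}du},\qquad
\kappa_*=\frac{4c_B}{3\sqrt\pi}.
\end{equation}
The number $c_B/\pi\approx0.442$ is the Bayes constant, so $\kappa_*\approx1.04$. We write $C$ for positive absolute constants, which may change from line to line. ``Whp'' means with probability tending to one as $N\to\infty$ with all other parameters fixed. We shall prove three statements.

(A) {\it For every $\delta>0$, all sufficiently small $\epsilon$, and all $\alpha$ above a threshold depending on $\delta$ and $\epsilon$,}
\begin{equation}
\kappa_*L^{3/2}-CL\ \le\ \kappa_{\rm off}(\epsilon,\alpha)\ \le\ \kappa_{\rm on}(\epsilon,\alpha)\ \le\ (1+\delta)\,\kappa_*L^{3/2}.
\label{main}
\end{equation}

(B) {\it For every $h\in(0,1/4]$ and all $\alpha$ above a threshold depending on $h$, there is an OnL algorithm with memory $Ch^{-3}\ln^2(1/h)$ and $O(N)$ operations per example whose generalization error is whp at most $(1+Ch)\,c_B/(\pi\alpha)$.}

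(C) {\it There is an absolute constant $\epsilon_0>0$ such that, for all large $\alpha$ and then all large $N$, any Gaussian computed from $D$, by any method and to any precision, has loss greater than $\epsilon_0$.}

The form of (\ref{main}) can be anticipated. An example whose stability is $u$ posterior standard deviations cuts off a fraction of about $e^{-u^2/2}$ of version space. An error $\eta$ in each input coordinate then costs about $\eta e^{-u^2/2}$. Equalizing the costs gives $\eta=\epsilon e^{u^2/2}$, or $N(L-u^2/2)_+$ nats for that example. There are about $\sqrt{2/\pi}\,c_BN$ examples per unit of $u>0$, whatever the value of $\alpha$, and integration gives $\kappa_*L^{3/2}N^2$. This argument is only a guide, and the proofs do not use it.

The proofs need a few standard facts. Call a density $e^{-H}$ $\lambda$-log-concave if $H(x)-\lambda|x|^2/2$ is convex. Under such a density ${\rm Var}f\le\E|\nabla f|^2/\lambda$, and a 1-Lipschitz function deviates from its mean by more than $s$ with probability at most $2e^{-\lambda s^2/2}$ \cite{bgl}. The posterior is $N$-log-concave. Since Gaussians maximize entropy, a density bounded by $B$ satisfies
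\begin{equation}
\det{\rm Cov}\ge(2\pi e)^{-N}B^{-2}.
\label{maxent}
\end{equation}
Given the inputs, $Z_D$ is the probability of the observed labelling, and for $T\ge N$ at most $(e\alpha)^N$ labellings are possible \cite{cover}. Hence $\Prob(\ln(1/Z_D)>N\ln(e\alpha)+s)\le e^{-s}$, which gives
\begin{equation}
\sup_xP_D(x)\le(2\alpha\sqrt N)^N\quad\mbox{whp}.
\label{density}
\end{equation}
Since $\KL(P_D\|p_0)=\ln(1/Z_D)$, it also shows that reporting $p_0$ on an event of vanishing probability adds $o(1)$ to the loss.

To {\it round} a vector $g$ with step $\eta$ will mean to move each coordinate, independently and without bias, to one of the two nearest multiples of $\eta$. By Hoeffding's lemma the result $\tilde g$ obeys
\begin{equation}
\E\,e^{(\tilde g-g)\cdot x}\le e^{\eta^2|x|^2/8}.
\label{hoeffding}
\end{equation}
For $\eta\le1$, a rounded vector of norm at most $3\sqrt N$ can be stored in $N\ln(C/\eta)$ nats.

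The one deep input is the theorem of Barbier {\it et al} \cite[section 2.2]{barbier}. For almost every $\alpha$, if the number of examples divided by $N$ tends to $\alpha$, two independent posterior samples satisfy $|x^1\cdot x^2|\to q$ in probability. Here $q$ extremizes the replica symmetric free energy, whose stationarity condition for our model is
\begin{equation}
q=2\alpha\,\E\frac{\varphi(u)^2}{\Phi(u)},\qquad u\sim{\cal N}(0,q/v),\qquad v=1-q.
\end{equation}
(The value $v=0$ is excluded by (\ref{maxent}) and (\ref{density}).) As $\alpha\to\infty$ this equation forces $v\to0$, and then $\alpha\sqrt v\to c_B$.

Let $m$ be the posterior mean. Given the data, $x^1\cdot x^2$ and $x^1\cdot m$ have mean $|m|^2\ge0$ and vanishing variance. Thus $x^1\cdot x^2$, $x^1\cdot m$ and $|m|^2$ all tend to $q$, and $|w-m|^2\to v$. By dropping a small fraction of the examples we can avoid the exceptional values of $\alpha$. So from $n$ examples, with $n/N\to a$ and $a$ large enough given $\delta$, we obtain a posterior mean $m_B$ with
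\begin{equation}
|m_B-w|\le(1+\delta)\,c_B/a\quad\mbox{whp}.
\label{bayes}
\end{equation}
If $S$ is a fresh input, $b>0$ is fixed and $\alpha$ is not exceptional, we also have the cavity relation
\begin{equation}
P_D(0\le x\cdot S\le b)-\int_0^{b/\sqrt v}\varphi\left(\frac{m\cdot S}{\sqrt v}-s\right)ds\ \to\ 0
\label{cavity}
\end{equation}
in mean square. To check it, expand the square using two samples. The fields $(x^1\cdot S,x^2\cdot S,m\cdot S)$ converge in law to $(t+\sqrt v\zeta_1,t+\sqrt v\zeta_2,t)$, with $t\sim{\cal N}(0,q)$ and independent standard normal $\zeta_1,\zeta_2$. For this limit the expanded expression vanishes.

In each derivation below the small parameters are fixed first, $\alpha$ is then taken as large as needed, and auxiliary symbols are local to that derivation.

We begin with the lower bound in (A). Let $M$ take at most $e^{\kappa N^2}$ values and have loss at most $\epsilon$. The vectors $\xi_\mu=\sigma_\mu S_\mu$ determine $P_D$. Given $w$ they are independent Gaussians conditioned on $w\cdot\xi_\mu\ge0$. Each is therefore marginally standard Gaussian, and given any of the others it has at most twice the Gaussian density. Put $n_0=\lfloor T/L\rfloor$, draw $\mu$ uniformly from $n_0+1,\dots,T$, and let
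\[
\xi=\xi_\mu,\qquad U=(\mu,M,\xi_1,\dots,\xi_{\mu-1}).
\]
The chain rule, applied to $I(w;\xi_1,\dots,\xi_T|M)\le\epsilon N$ and to $I(\xi_1,\dots,\xi_T;M|w)\le\kappa N^2$, gives
\begin{eqnarray}
I(w;\xi|U)\le\frac{\epsilon N}{T-n_0}\le\frac{2\epsilon}\alpha,\label{single1}\\
I(\xi;U)\le I(\xi;w)+I(\xi;U|w)\le\ln2+\frac{\kappa N^2}{T-n_0}.\label{single2}
\end{eqnarray}
We shall show that (\ref{single1}) forces $\xi$, with appreciable probability, into a very small set determined by $U$.

Let $m_0$ be the estimate (\ref{bayes}) from the first $n_0$ examples, and let $r=2L/\alpha$. The event $G$ that $|w-m_0|\le r$, $|m_0|\le2$ and (\ref{density}) holds occurs whp. Define the measure $\nu(dx)=\Prob(w\in dx,\,G\,|\,U)$. It is supported within distance $r$ of $m_0$. Its density is $\E[1_GP_D(x)|U]\le(2\alpha\sqrt N)^N$, and it differs from the law of $w$ given $U$ by a mass that tends to zero in probability. With $p=\epsilon L$, let
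\begin{equation}
A(b)=\{y\in\mathbb{R}^N:\ \nu(0\le x\cdot y\le b)\ge p,\ \ \nu(x\cdot y<0)\le p\}.
\end{equation}
These are the directions in which $\nu$ ends abruptly. We claim that
\begin{equation}
\vol A(b)\le C'\,(C\alpha L^{3/2}b)^N,
\label{edges}
\end{equation}
with $C'$ independent of $N$ and $U$.

To prove this we may assume $|m_0|\le2$, since otherwise $A(b)$ is empty. Split $A(b)$ into $O(L)$ parts $A_s$, $s=p,2p,4p,\dots$, on which the mass of the slab $0\le x\cdot y\le b$ lies in $[s,2s)$. Let $\psi$ be a convex function with $\psi'(t)=-b$ for $t\le0$, $\psi'(t)=t-b$ on $[0,b]$ and $\psi'(t)=0$ for $t\ge b$. Then
\[
F(y)=\int\psi(x\cdot y)\,\nu(dx)
\]
is convex, and twice continuously differentiable for $y\ne0$. Its Hessian is the integral of $xx^t$ over the slab. Applying (\ref{maxent}) to $\nu$ conditioned on the slab, we get
\begin{equation}
\det\nabla^2F\ge p^2\left(\frac{s}{8\pi e\,\alpha^2N}\right)^N\quad\mbox{on }A_s.
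\label{hessian}
\end{equation}
On $A_s$ the gradient lies in $-b{\cal K}$, where $\cal K$ is the convex set
\[
{\cal K}=\left\{\int g(x)\,x\,\nu(dx):\ 0\le g\le1,\ \int g\,d\nu\le3s\right\}.
\]

To bound the volume of $\cal K$, let $\Lambda$ multiply the component along $m_0$ by $r$ and fix the orthogonal complement. Then $\det\Lambda=r$, and $|\Lambda x|\le3r$ on the support of $\nu$. For a standard Gaussian vector $\zeta$ and $\lambda=3r\sqrt{2L}$,
\[
\E\sup_{y\in{\cal K}}\zeta\cdot\Lambda y\le3s\lambda+\int\E(\zeta\cdot\Lambda x-\lambda)_+\,\nu(dx)\le3s\lambda+3r\epsilon\le Csr\sqrt L.
\]
Urysohn's inequality \cite{agm} states that a convex set has $\vol^{1/N}$ at most $C/N$ times this expected supremum. Thus $\vol{\cal K}\le r^{-1}(Csr\sqrt L/N)^N$. The gradient of a convex function is injective where its Hessian is nonsingular, so a change of variables gives
\[
\vol A_s\cdot\inf_{A_s}\det\nabla^2F\le b^N\vol{\cal K}.
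\]
With (\ref{hessian}) this proves (\ref{edges}).

Next we find how often $\xi$ lies in such a set. Add independent examples to $D$ to form a set $D^+$ whose load is a non-exceptional value in $[\alpha,\alpha+1]$, and let $q$ and $v$ refer to that load. Let $m'$ be the posterior mean given $D^+$ without example $\mu$, and put $u=m'\cdot\xi/\sqrt v$. The pair $(m'\cdot S_\mu,w\cdot S_\mu)$ converges in law to $(t,t+\sqrt v\zeta_1)$, so $u$ has the limiting density $2\Phi(u)\sqrt{v/q}\,\varphi(u\sqrt{v/q})$. For integers $1\le i\le\sqrt{2L}-2$ the events $B_i=\{i\le u<i+1\}$ therefore satisfy
\begin{equation}
\lim_{N\to\infty}\Prob(B_i)\ge\sqrt{\frac2\pi}\,\frac{c_B}\alpha\left(\Phi(i)-\frac1L\right).
\label{bins}
\end{equation}
Set $\theta=\epsilon L^4$, $\eta_i=2\theta/\varphi(i+1)\le1$ and $b_i=\eta_i\sqrt v$. We show that
\begin{equation}
\Prob(B_i,\ \xi\notin A(b_i))\le\frac C{\alpha L}+o(1).
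\label{inside}
\end{equation}

Write $\Pi$ for the slab $\{x:0\le x\cdot\xi\le b_i\}$, and put
\[
p^+=P_{D^+}(\Pi),\qquad\bar p=\Prob(w\in\Pi|U,\xi)=\E[p^+|U,\xi].
\]
The posterior $P_{D^+}$ is the posterior without example $\mu$, conditioned on a half-space that contains $\Pi$. By (\ref{cavity}), $p^+\ge\theta$ on $B_i$ outside an event of probability $o(1)$.

To pass from $p^+$ to $\bar p$, consider ${\cal E}=\{|m_0\cdot\xi|\le L^2/\alpha\}$, which is determined by $(U,\xi)$. Condition on the examples other than $\mu$. Whp $|m_0|,|m'|\ge1/2$ and $|m_0-m'|\le2r$, and at the cost of a factor of two we may treat $\xi$ as Gaussian. This gives $\Prob({\cal E})\le CL^2/\alpha+o(1)$. Moreover $m_0\cdot\xi=(1+\beta)\,m'\cdot\xi+\tau$, where $|\beta|\le1$ and $\tau$ is an independent Gaussian of standard deviation at most $4L/\alpha$. On $B_i\setminus{\cal E}$ we must have $|\tau|>L^2/2\alpha$. Hence $\Prob(B_i\setminus{\cal E})\le Ce^{-L^2/128}/\alpha+o(1)$. By Markov's inequality,
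\[
\Prob({\cal E},\ p^+\ge\theta,\ \bar p<9p)\le\frac{9p}\theta\,\Prob({\cal E})\le\frac C{\alpha L}+o(1).
\]

By (\ref{single1}), the divergence of the law of $w$ given $(U,\xi)$ from its law given $U$ exceeds $p$ with probability at most $2/(\alpha L)$. When it does not, the square roots of the masses that the two laws give to any set differ by at most $\sqrt p$, because the divergence dominates the squared Hellinger distance. The first law gives mass zero to $\{x\cdot\xi<0\}$, so the second gives it at most $p$. If $\bar p\ge9p$, the second law gives $\Pi$ at least $4p$, so $\nu(\Pi)\ge p$ outside an event of probability $o(1)$. This proves (\ref{inside}).

By (\ref{edges}), the Gaussian measure of $A(b_i)$ is at most $C'e^{-N\ell_i}$, with $\ell_i=L-(i+1)^2/2-C\ln L>0$. Let $f(\xi,U)$ be the largest $N\ell_i$ for which $\xi\in A(b_i)$, or zero if there is none. If $\xi$ and $U$ were independent, the mean of $e^f$ would be bounded in $N$. The variational formula for the divergence then gives $I(\xi;U)\ge\E f-O(1)$. Since the $B_i$ are disjoint, (\ref{bins}) and (\ref{inside}) yield
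\begin{eqnarray*}
\liminf_{N\to\infty}\frac{I(\xi;U)}N&\ge&\sqrt{\frac2\pi}\,\frac{c_B}\alpha\sum_i\ell_i\left(\Phi(i)-\frac CL\right)\\
&\ge&\sqrt{\frac2\pi}\,\frac{c_B}\alpha\left(\frac{2\sqrt2}3L^{3/2}-CL\right).
\end{eqnarray*}
Together with (\ref{single2}) this is $\kappa\ge\kappa_*L^{3/2}-CL$, the lower bound in (A).

We now construct the algorithm of (B), in a form that can be reused. A {\it run} reads $n$ examples, with $n/N\to a$. We show that, for $a$ large enough given $h$, the final states of $k$ runs on disjoint sets of examples determine a vector $\hat w$ with
\begin{equation}
|\hat w-w|\le(1+Ckh)\,\frac{c_B}{ka}\quad\mbox{whp}.
\label{runs}
\end{equation}
The generalization error is the angle between $\hat w$ and $w$ divided by $\pi$, so $k=1$ gives (B).

The first $hn$ examples provide a rough estimate by a batch form of the Rosenblatt rule. Start from $m=0$, with $\sgn\,0=0$. For $j=0,1,\dots$ read a batch of $n_j=26\cdot2^jN$ examples, form
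\begin{equation}
m'=m+\sqrt{\frac\pi2}\,\frac1{n_j}\sum_\mu\big(\sigma_\mu-\sgn(m\cdot S_\mu)\big)S_\mu,
\label{rosenblatt}
\end{equation}
and replace $m$ by $m'/|m'|$. The conditional mean of $m'$ is $\bar w=w/|w|$. If $|m-\bar w|\le2^{1-j}$, the coefficient of $S_\mu$ has mean square at most $2^{2-j}$. Given these coefficients, the components of the sum orthogonal to $m$ and $w$ are independent Gaussians. The law of large numbers gives $|m'-\bar w|^2\le(2\pi/26)4^{-j}+o(1)$ whp, so the new $m$ is within $2^{-j}$ of $\bar w$. After the last complete batch, $|m-w|\le r=C/(ha)$ whp.

The run then blurs this estimate, and stores
\[
Y=m+{\cal N}(0,\rho^2I/N),\qquad\rho=r/h^2.
\]
We take $a$ so large that $\rho\le1/10$. Put $\eta=h^{11}$ and $R=\ln(1/\eta)$. For each remaining example the run computes $t=Y\cdot S$, and discards the example if $|t|>R\rho$. Otherwise it stores $\sigma$, $t$ and the rounding $\tilde S$ of $S$ with step $\eta$. Whp at most $CR\rho n\le Ch^{-3}\ln(1/h)N$ examples are kept, each at a cost of $N\ln(C/\eta)$ nats. This is the memory stated in (B). A run whose memory is full stops storing.

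To each of these remaining examples attach the smooth likelihood
\[
\ell(\sigma|x)=\frac1{1+e^{-\sigma f(x)}},\qquad
f(x)=\left\{\begin{array}{ll}
\big(t+\tilde S\cdot(x-Y)\big)/(\eta\rho)&\mbox{if kept,}\\
t/\rho&\mbox{if discarded.}
\end{array}\right.
\]
The estimate $\hat w$ is the mean of
\begin{equation}
Q(x)\propto p_0(x)\prod_{i=1}^ke^{-N|x-Y_i|^2/2\rho^2}\prod_{\rm kept}\ell(\sigma_\mu|x).
\label{surrogate}
\end{equation}
This density is $kN/\rho^2$-log-concave. It is the exact posterior in a surrogate model $\Prob'$, in which $Y_i\sim{\cal N}(w,\rho^2I/N)$ and the labels are drawn from $\ell(\cdot|w)$. Discarded examples drop out because their likelihood does not depend on $x$.

We compare the true and surrogate laws of $w$, the $Y_i$ and the triples $(S_\mu,\tilde S_\mu,\sigma_\mu)$. Let $\Prob_G$ be the true law restricted to the event that $\big||w|-1\big|\le r^2$ and that $|m-w|\le r$ and $|Y-w|\le2\rho$ in every run. This event occurs whp. We claim that
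\begin{equation}
\int\left(\frac{d\Prob_G}{d\Prob'}\right)^2d\Prob'\le e^{Ckh^8N}.
\label{chi}
\end{equation}

Given $w$, a Gaussian integration shows that each $Y_i$ contributes at most the factor $\E[\exp(Nd\cdot d'/\rho^2);\,|d|,|d'|\le r]$, where $d$ and $d'$ are independent copies of $m-w$. As $m$ is a unit vector, the component of $d$ along $w$ is at most $3r^2$ in size. The rule (\ref{rosenblatt}) commutes with rotations, so the orthogonal part of $d$ has a uniformly distributed direction. A coordinate $\omega$ of such a direction obeys $\E e^{\lambda\omega}\le e^{\lambda^2/2(N-1)}$. The factor is therefore at most $\exp(9Nr^4/\rho^2+Nr^4/\rho^4)\le e^{10h^8N}$.

Given $w$ and $Y$, each example contributes the factor $\E[1/\ell(\sigma|w)]=1+\E e^{-\sigma f(w)}$. Let $z=w\cdot S$. By (\ref{hoeffding}), the kept case adds at most $e^{1/2}\E e^{-|z|/\eta\rho}\le C\eta\rho$. The discarded case with $\sigma t>0$ adds at most $C\rho e^{-R}=C\eta\rho$, because $t$ has a bounded density. For the discarded case with $\sigma t<0$, write $t=(1+\beta)z+\tau$, with $|\beta|\le1/4$ and $\tau$ an independent Gaussian of standard deviation at most $2\rho$. Then $R\rho<|t|\le|\tau|$ and $|z|\le2|\tau|$, so this case adds at most
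\[
C\,\E\big[|\tau|e^{|\tau|/\rho};\,|\tau|>R\rho\big]\le C\rho e^{-R}.
\]
Since $n\eta\rho\le Ch^8N$, (\ref{chi}) follows.

Let $m_B$ be the estimate (\ref{bayes}), with $\delta=h$, that an OfL learner would form from the $k(1-h)n$ exact examples. Consider the 1-Lipschitz functions $d_1(x)=|x-\hat w|$ and $d_2(x)=|x-m_B|$. Under $\Prob'$, the chance that $d_1(w)$ or $d_2(w)$ differs from its $Q$-average by more than $s$ is at most $4e^{-kNs^2/2\rho^2}$. Take $s$ to be a large constant times $h^4\rho$, so that $s\le Ch/a$. By (\ref{chi}) and the Cauchy-Schwarz inequality, the chance tends to zero under the true law too. Since $\hat w$ is the mean of $Q$,
\[
\E_Qd_1\le(\E_Qd_1^2)^{1/2}\le(\E_Qd_2^2)^{1/2}\le\E_Qd_2+\rho/\sqrt N.
\]
Thus $|w-\hat w|\le|w-m_B|+2s+o(1)$ whp, which proves (\ref{runs}).

Besides the rounded inputs, a run holds $O(N)$ real numbers. Keeping them to precision $N^{-10}$ costs $O(N\ln N)$ nats and does not affect (\ref{runs}). Indeed, whp no sign in (\ref{rosenblatt}) changes, so $m$ moves by $o(1/N)$ and the law of $Y$ moves by $o(1)$ in total variation. Whp truncating $Y$ and $t$ changes no decision to discard. It changes $\nabla\ln Q$ uniformly by $o(1)$, and by strong log-concavity it moves the mean by $o(1)$. This completes the proof of (B).

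To reach the upper bound in (A), the precision must be adapted to each example and lowered as learning proceeds. No examples may be sacrificed to make the estimate that sets the precision, so each part of the data will be compressed with the help of the other parts. Fix a small $\delta$, and let $C_\delta$ denote constants that depend only on it. Deal the examples cyclically into $k=\lceil1/\delta\rceil$ groups $D^1,\dots,D^k$. Define
\[
J=\left\lceil\frac L{\ln(1+\delta)}\right\rceil,\qquad\alpha_j=\alpha(1+\delta)^{j-J},\qquad T_j=\lfloor\alpha_jN\rfloor,
\]
so that $\epsilon\alpha/2\le\alpha_0\le\epsilon\alpha$.

For each group $i$ and each $0\le j<J$, make a separate run, with $h=\delta/k$, on the examples of that group up to time $T_j$. Let $W_i$ be the list of final states for group $i$, and $W_{-i}$ the lists of the other groups. All these runs together need memory $C_\delta L$. By (\ref{runs}), at time $T_j$ the other groups supply group $i$ with a reference vector $m_j$, a function of $W_{-i}$, such that whp
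\begin{equation}
|m_j-w|\le r_j=(1+C\delta)\,c_B/\alpha_j.
\label{reference}
\end{equation}

Apart from these runs, the first $T_0$ examples are not stored. Every later example is represented by its label and an affine function, initially $f(x)=x\cdot S$. This function undergoes {\it compressions}. Compression $j$ computes
\begin{equation}
u_j=f(m_j)/r_j,\qquad\eta_j=\epsilon\,e^{u_j^2/2}.
\end{equation}
If $\eta_j\le L^{-4}$, it rounds the gradient of $f$ with step $\eta_j$, keeping the value $f(m_j)$. Otherwise it {\it retires} the example: $f$ is replaced by the constant $f(m_j)$ and is never changed again. An example with $T_j<\mu\le T_{j+1}$ undergoes compression $j$ on arrival, and the later ones at times $T_{j+1},\dots,T_{J-1}$.

The labels and the values $f(m_j)$, kept to precision $N^{-10}$, take $o(N^2)$ nats. This truncation matters below only when $|w\cdot S|<N^{-5}$, which has probability $o(1)$, and we do not display it.

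Let $R_\mu$ be the sum of $r_j$ over the compressions scheduled for example $\mu$. Then
\begin{equation}
T_{j+1}r_j\le(1+C\delta)c_BN,\qquad\sum_\mu R_\mu\le CJN,\qquad Tr_0\le CN/\epsilon.
\label{sums}
\end{equation}

To follow one example of group $i$, condition on $w$ and $W_{-i}$, and assume (\ref{reference}) and $\big||w|-1\big|\le\delta$. The input is still standard Gaussian. Put $z=w\cdot S$ and write
\[
m_j\cdot S=(1+\beta_j)z+r_j\zeta_j,
\]
where $|\beta_j|\le\delta$ for large $\alpha$, and the $\zeta_j$ are Gaussians of variance at most one, independent of $z$. A rounding at compression $j$ changes the values of $f$ at $w$ and at the later reference vectors, all of which lie within $2r_j$ of $m_j$. Let $V$ be the maximum of the $|\zeta_j|$ and of the sizes of all these changes, those made at compression $j$ being measured in units of $\eta_jr_j$. By (\ref{hoeffding}), $\Prob(V>s|z)\le CJ^2e^{-s^2/2}$. Integration over $z$ gives, for small $\epsilon$,
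\begin{equation}
\E\big[V;\ V>L,\ |z|\le Cr_0V\big]\le\epsilon^2r_0.
\label{tail}
\end{equation}
The accumulated change at any of these points is at most $JL^{-4}r_0V\le r_0V$. Whether or not the example is retired, the final value $\hat z=f(w)$ therefore obeys
\begin{equation}
|\hat z-z|\le\delta|z|+2r_0V.
\label{crude}
\end{equation}

Call the rounding at compression $j$ {\it critical} if $|z|\le\delta^{-1}JL\eta_jr_j$. If $V\le L$ and no rounding before $j$ is critical, the accumulated changes are at most $\delta|z|$, and so
\begin{equation}
u_j=\zeta_j+\vartheta z/r_j,\qquad|\vartheta-1|\le2\delta.
\label{regular}
\end{equation}
Suppose that $V\le L$ and that $j$ is the first critical rounding. Then $|z|/r_j\le\delta^{-1}JL^{-3}\le1/L$ and $|u_j|\le\sqrt{2L}$. By (\ref{regular}), $\eta_j\le2\epsilon e^{\zeta_j^2/2}$ and $|\zeta_j|\le2\sqrt L$. Now $z$ has a bounded density and is independent of $\zeta_j$, and $\E[e^{\zeta_j^2/2};|\zeta_j|\le2\sqrt L]\le C\sqrt L$. Summing over $j$,
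\begin{equation}
\Prob(V\le L\mbox{ and some rounding is critical})\le C_\delta\,\epsilon L^{5/2}R_\mu.
\label{critical}
\end{equation}

These estimates bound the memory. Whp all gradients have norm at most $3\sqrt N$. Between times $T_j$ and $T_{j+1}$ an unretired example then occupies $N(L-u_j^2/2+C)$ nats. The probability that (\ref{regular}) holds and $|u_j|\le y$ is at most $(1+C\delta)\sqrt{2/\pi}\,r_j(y+1)$. Integrating against $y\,dy$ from $0$ to $\sqrt{2L}$, such examples have mean cost at most
\[
N(1+C\delta)\,r_j\left(\frac4{3\sqrt\pi}L^{3/2}+CL\right).
\]
Any other unretired example has either $V\le L$ and a critical rounding, or $V>L$ and $|z|\le Cr_0V$. By (\ref{sums}), (\ref{tail}) and (\ref{critical}), all of these together have mean cost at most $C_\delta\epsilon L^{9/2}N^2$.

Within a group the costs are conditionally independent and bounded by $CNL$, so the law of large numbers applies to each of the $kJ$ sums. Using (\ref{sums}) once more, whp the memory never exceeds
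\begin{equation}
(1+C\delta)\,\kappa_*L^{3/2}+C_\delta L.
\label{memory}
\end{equation}
If it would, the algorithm stops and reports $p_0$, which adds $o(1)$ to the loss. Otherwise it reports the law of $w$ given $M=(W,F)$, where $W=(W_1,\dots,W_k)$ and $F^i$ lists the final labels and functions of group $i$.

It remains to bound $I(w;D|M)$. If $X$ and $X'$ are independent given $(w,X'')$, then $I(w;X|X',X'')\le I(w;X|X'')$. Given $(w,W)$, the pairs $(D^i,F^i)$ are independent of one another. Also $W_i$ is generated from $D^i$ alone. The chain rule then gives
\[
I(w;D|M)\le\sum_iI(w;D^i|W,F^i)\le\sum_iI(w;D^i|W_{-i},F^i).
\]
Given $(w,W_{-i})$, the triples $(S_\mu,\sigma_\mu,f_\mu)$ of group $i$ are independent, so the same inequality reduces each term to a sum over single examples. The pair $(S,f)$ is independent of $w$ given $W_{-i}$, because compressions do not use the label. A stored example thus contributes at most
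\[
I(w;S|\sigma,f,W_{-i})\le I(w,\sigma;S|f,W_{-i})=H(\sigma|w,f,W_{-i}),
\]
where $H$ is entropy. One of the first $T_0$ examples contributes at most $H(\sigma|S,W_{-i})$. We bound each entropy by the logarithmic loss of a predictor. The possible failure of our assumptions on $w$ and $m_j$ adds $o(1)$ to each.

For the first $T_0$ examples use the logistic function of $m_{J-1}\cdot S/r_{J-1}$. Its loss is at most
\[
\E\,e^{-\sigma m_{J-1}\cdot S/r_{J-1}}\le e^{1/2}\,\E\,e^{-(1-\delta)|z|/r_{J-1}}\le Cr_{J-1},
\]
and the total is at most $C\epsilon N$.

For a stored example, give probability $\frac12\epsilon^2e^{-|\hat z|/r_0}$ to the label opposite to the sign of $\hat z$. The loss is at most
\[
\epsilon^2\,\E e^{-|\hat z|/r_0}+\E\big[2L+1+|\hat z|/r_0;\ \sigma\hat z\le0\big].
\]
By (\ref{crude}) the first term is at most $CJ^2\epsilon^2r_0$. On the event $\sigma\hat z\le0$, (\ref{crude}) gives $|z|\le4r_0V$ and $|\hat z|\le2r_0V$. The part of the second term with $V>L$ is then at most $C\epsilon^2r_0$, by (\ref{tail}).

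When $V\le L$ the integrand is at most $5L$. A wrong sign then needs either a critical rounding, or retirement at some $j$ at which (\ref{regular}) holds. In the latter case $u_j$ and $z$ have opposite signs, so $|\zeta_j|=|u_j|+\vartheta|z|/r_j$. This implies $e^{-\zeta_j^2/2}<\epsilon L^4$ and $|z|\le2Lr_j$, which has probability at most $C\epsilon L^5r_j$. With (\ref{critical}), the entropy is at most $C_\delta(\epsilon L^6R_\mu+\epsilon^2L^2r_0)+o(1)$. By (\ref{sums}),
\begin{equation}
\frac1NI(w;D|M)\le C_\delta\,\epsilon L^7+o(1).
\end{equation}
Running the algorithm with $\epsilon L^{-8}$ in place of $\epsilon$ makes the loss smaller than $\epsilon$, and changes (\ref{memory}) by a factor tending to one as $\epsilon\to0$. As $\delta$ is arbitrary, (A) is proved.

Statement (C) follows because a Gaussian is too cheap to describe. The best Gaussian has the mean $m$ and covariance of $P_D$. Suppose that its loss is at most $\epsilon/2$ for infinitely many $N$, and write its covariance as $\Sigma/(\alpha^2N)$. By (\ref{bayes}) and uniform integrability, ${\rm tr}\,\Sigma\le CN$ whp. By (\ref{maxent}) and (\ref{density}), $\det\Sigma\ge e^{-CN}$ whp. The eigenvalues $s_i$ of $\Sigma$ then satisfy $\sum_i\ln(1+s_i^{-1/2})\le CN$.

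Let $B$ be the matrix whose rows are the unit eigenvectors divided by $\sqrt{s_i}$, so that $B^tB=\Sigma^{-1}$. Round its entries with step $\eta/\sqrt N$ to get $\tilde B$. Row $i$ costs $N\ln[C(1+s_i^{-1/2})/\eta]$ nats, and the total is at most $N^2\ln(C/\eta)$. The errors are independent, centred and bounded by $\eta/\sqrt N$, so whp $\|\tilde B-B\|\le C\eta$ in operator norm \cite[theorem 4.4.5]{vershynin}. For small $\eta$ the matrix $\Gamma=\tilde B^t\tilde B+\eta I$ therefore obeys
\[
(1-C\eta)\Sigma^{-1}\preceq\Gamma\preceq(1+C\eta)\Sigma^{-1}+C\eta I.
\]
Using $\Gamma$ in place of $\Sigma^{-1}$ increases the divergence by
\[
\frac12\big[{\rm tr}(\Gamma\Sigma)-N-\ln\det(\Gamma\Sigma)\big]\le C\eta N.
\]
Since $\|\Gamma\|\le e^{CN}$, another $CN^2$ nats describe $m$ accurately enough to add only $o(1)$. On the exceptional events we report $p_0$. Taking $\eta=\epsilon/C$ gives $\kappa_{\rm off}(\epsilon,\alpha)\le L+C$. This contradicts (\ref{main}) when $\epsilon$ is a small enough absolute constant, and (C) follows.

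Several parts of this construction have appeared elsewhere. The closest algorithm is the virtual vector machine of Minka, Xiang and Qi \cite{vvm}, which supplements a Gaussian with a buffer of data points and removes points far from the decision boundary. Related buffers are used in sparse Gaussian process learning \cite{csato} and in perceptrons on a budget \cite{budget}. Manoel {\it et al} \cite{manoel} computed learning curves that interpolate between OnL and OfL as the size of a stored batch grows. We know of no earlier proof that the Bayes constant can be approached with a memory that does not grow with $\alpha$. Selection of examples by their margin is familiar from active learning \cite{bbz}, the step (\ref{rosenblatt}) from one-bit compressed sensing \cite{biht}, and the use of one part of a sample to process another from semiparametric estimation \cite{schick}.

The quantity $\kappa_{\rm off}$ is a finite-memory form of the information bottleneck \cite{ib}. Streaming versions have been studied for Gaussian sources \cite{fbn}, and approximate sufficient statistics for regular models of fixed dimension in \cite{ht}. The reduction (\ref{single1}), (\ref{single2}) is the usual one for source coding under logarithmic loss \cite{cw}. The gradient map behind (\ref{edges}) is the device of the Alexandrov-Bakelman-Pucci estimate \cite{gt}. Memory lower bounds at or below the scale $N^2$ are known for finding a linear separator \cite{dks}, for regression \cite{ssv} and for high-dimensional testing \cite{pensia}. They concern other tasks, and do not give the dependence on accuracy above that scale, which is what (\ref{main}) determines.

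To conclude, the least information per weight that an OnL algorithm with memory $\kappa$ can lose is
\begin{equation}
\exp\left[-(1+o(1))\,(\kappa/\kappa_*)^{2/3}\right],
\end{equation}
where $N$, $\alpha$ and $\kappa$ tend to infinity in that order. To this accuracy nothing is gained by seeing all the examples at once. By (A) and (C), a fixed memory is enough to lose less than the Gaussian scheme of \cite{co} does with unlimited precision. By (B), the factor of two in the generalization error is not forced by reading each example only once.

Some questions remain. The output of (B) is the mean of the explicit log-concave density (\ref{surrogate}), which can be approximated in polynomial time \cite{lv}. We make no such claim for the distribution reported by the algorithm that attains $\kappa_*$. Both algorithms use the total number of examples, and the cost of not knowing it is open. Multiplicative noise destroys both the log-concavity and the sharp edges on which the proofs rest. It would be interesting to know whether the exponent $3/2$ survives it.

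\end{document}
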